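\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\aL}{\mathfrak{a}}
\newcommand{\hL}{\mathfrak{h}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\mL}{\mathfrak{m}}
\newcommand{\nL}{\mathfrak{n}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\tL}{\mathfrak{t}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\operatorname{ep}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\tors}{\mathrm{tors}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
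\newtheorem{kor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Jacquet--Langlands formula for torsion]{A Jacquet--Langlands formula for torsion on locally symmetric spaces of different dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a numerical Jacquet--Langlands correspondence for the torsion in the cohomology of cocompact arithmetic groups of fundamental rank one, with arbitrary algebraic coefficients. Under a Steinberg condition at a non-empty set of finite places, the torsion is invariant under inner twisting up to an explicit exponent, the size of an archimedean $L$-packet. The twist may change the real group, so the formula compares manifolds of different dimensions. For example, the alternating product of the orders of the cohomology groups of certain closed quotients of $\SL_4(\R)/\SO(4)$ is the square of the same product for a closed hyperbolic $5$-manifold.
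\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper establishes exact identities between the orders of torsion cohomology groups of arithmetic manifolds. The manifolds are attached to different algebraic groups and in general have different dimensions.

The equality of analytic and Reidemeister torsion \cite{Ch}, \cite{Mu1}, \cite{Mu2}, \cite{BZ} turns spectral information into information about finite groups. Its extensions to hyperbolic manifolds with cusps by Pfaff \cite{Pf} and by M\"uller and Rochon \cite{MR} were made for the sake of arithmetic, where this equality has two main uses. The first, due to Bergeron and Venkatesh \cite{BV}, is to show that groups of fundamental rank one have an exponential amount of torsion. The second is to test whether this torsion obeys Langlands functoriality. Calegari and Venkatesh \cite{CV} compared in this way the torsion of two hyperbolic $3$-manifolds defined by quaternion algebras which differ at finite places, and Lipnowski \cite{Li} studied cyclic base change. We continue the second line. We treat all anisotropic simple groups of fundamental rank one, and we allow the inner twist to change the symmetric space.

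The setting is as follows. Let $F$ be a number field and let $G$ be an absolutely almost simple, simply connected, anisotropic $F$-group. Let $K_\infty$ be a maximal compact subgroup of $G_\infty:=G(F\otimes\R)$ and put $X:=G_\infty/K_\infty$. We assume that the fundamental rank $\operatorname{rk}G_\infty-\operatorname{rk}K_\infty$ equals one. Then $\dim X$ is odd. Let $G'$ be an anisotropic inner form of $G$. Let $S$ be a non-empty finite set of finite places such that the inner twist is trivial at each finite place outside $S$. Nothing is assumed about the twist at the infinite places. We use the twist to identify $G(\A_f^S)$ with $G'(\A_f^S)$, and we fix a compact open subgroup $K^S$ of this group whose projection to $G(F_u)$ is torsion-free for some finite place $u\notin S$.

Fix a chamber in the Bruhat--Tits building of $G(F_S)=\prod_{v\in S}G(F_v)$. For each face $s$ of this chamber, let $K_s\subset G(F_S)$ be its stabilizer and put
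\[
\Gamma_s:=G(F)\cap K_sK^S,\qquad Y_s:=\Gamma_s\backslash X.
\]
Then $Y_s$ is a closed oriented manifold. If $G(F_S)$ is compact, there is only one face and hence only one manifold.

Let $V$ be a finite-dimensional $\Q$-rational representation of $\Res_{F/\Q}G$. For $Y=Y_s$ and a $\Gamma_s$-stable lattice $L\subset V$, let $R^j(Y;L)$ be the covolume of $H^j(Y;L)$ modulo torsion in the space of harmonic forms. Put
\[
\tau(Y;V):=\prod_j\left(\frac{|H^j(Y;L)_{\tors}|}{R^j(Y;L)}\right)^{(-1)^j},\qquad
\tau_S(G;V):=\prod_s\tau(Y_s;V)^{(-1)^{\dim s}}.
\]
These numbers do not depend on the lattices; the metrics are specified in section \ref{subsT}. The product over $s$ imposes the Steinberg condition. We define $\tau_S(G';V')$ in the same way, for a $\Q$-rational representation $V'$ of $\Res_{F/\Q}G'$ such that $V'_\C\cong V_\C$ under the inner twist.

Finally, let $d(G)$ be the number of elements of a discrete series $L$-packet of the fundamental Levi subgroup of $G_\infty$, see \eqref{defd}. It is a product over the infinite places. A factor with discrete series contributes the Euler characteristic of its compact dual symmetric space, so $1$ for a compact factor and $2$ for $\SL_2(\R)$. The remaining factor contributes
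\begin{equation}\label{values}
1\ \text{ for }\SL_2(\C)\text{ and }\SL_3(\R),\qquad \binom{a+b}{a}\ \text{ for }\Spin(2a+1,2b+1).
\end{equation}

\begin{thrm}\label{Theorem}
For all $G$, $G'$, $S$, $K^S$, $V$ and $V'$ as above one has
\[
\tau_S(G';V')^{d(G)}=\tau_S(G;V)^{d(G')}.
\]
\end{thrm}

We call $V$ strongly acyclic if no irreducible constituent of $V_\C$ is isomorphic to its twist by the Cartan involution. In this case the regulators $R^j$ are absent, and the theorem is an identity between orders of finite groups. It can then be expressed by the $S$-arithmetic groups $\Gamma:=G(F)\cap K^S$ and $\Gamma':=G'(F)\cap K^S$.

\begin{kor}\label{KorS}
Assume that $V$ is strongly acyclic. Let $N$ be the product of the residue characteristics of $S$, and let $L\subset V$ and $L'\subset V'$ be $\Z[1/N]$-lattices which are stable under $\Gamma$ and $\Gamma'$. Then the cohomology groups below are finite, and
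\[
\prod_j|H^j(\Gamma';L')|^{(-1)^jd(G)}=\prod_j|H^j(\Gamma;L)|^{(-1)^jd(G')}.
\]
\end{kor}

In the next two statements each side consists of a single manifold.

\begin{kor}\label{Kor59}
Let $p\neq q$ be primes. Let $D$ and $D'$ be the central division algebras of degree $4$ over $\Q$ whose invariants at $(\infty,p,q)$ are $(\frac12,\frac14,\frac14)$ and $(0,\frac14,\frac34)$ and which are split elsewhere. Let $\mathcal O$, $\mathcal O'$ be maximal orders and let $n\geq3$ be prime to $pq$. The principal congruence subgroups of level $n$ in their norm one groups define a closed hyperbolic $5$-manifold $Y$ and a closed $9$-dimensional quotient $Y'$ of $\SL_4(\R)/\SO(4)$. With the action by left multiplication one has
\[
\prod_{j=0}^{9}|H^j(Y';\mathcal O')|^{(-1)^j}=\Bigl(\prod_{j=0}^{5}|H^j(Y;\mathcal O)|^{(-1)^j}\Bigr)^{2}.
\]
\end{kor}

\begin{kor}\label{KorKl}
Let $F$ have exactly one complex place. Let $B$, $B'$ be quaternion algebras over $F$ with the same non-empty set $S$ of ramified finite places. Assume that $B$ is ramified at all real places and that $B'$ is split at exactly $k$ real places. Let $Y$ and $Y'$ be the quotients of $\mathbb H^3$ and of $\mathbb H^3\times(\mathbb H^2)^k$ defined by the norm one groups and by a common level $K^S$. Then
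\[
\tau(Y';V')=\tau(Y;V)^{2^k}.
\]
This holds in particular for trivial coefficients. For $V=B$ and $V'=B'$ all the integral cohomology groups involved are finite.
\end{kor}

Theorem \ref{Theorem} also reduces higher rank to real rank one, apart from the exceptional case of $\SL_3(\R)$.

\begin{kor}\label{KorRed}
Let $G$, $S$, $K^S$, $V$ be as above. Assume that $F$ has at least two infinite places and that the centre of $\Res_{F/\Q}G$ acts trivially on $V$. Then there is a pair $(G',V')$ as above such that the symmetric space of $G'$ is a real hyperbolic space or $\SL_3(\R)/\SO(3)$, and
\[
\tau_S(G;V)=\tau_S(G';V')^{d(G)}.
\]
In particular, for strongly acyclic $V$ the rational number $\tau_S(G;V)$ is a $d(G)$-th power in $\Q$.
\end{kor}

We add some remarks. The identities are far from trivial: by \cite{BV}, the logarithms of both sides in Corollary \ref{Kor59} have the order of magnitude $n^{15}$. Unlike the growth results of \cite{BV}, Theorem \ref{Theorem} needs no spectral gap. If the rational cohomology does not vanish, the theorem is also a period relation. It says that the alternating products of regulators of the two groups, raised to the powers $d(G')$ and $d(G)$, agree up to a rational factor, and it identifies that factor.

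We should also state what is not proved. Like the numerical results of \cite{CV}, the theorem concerns orders. It gives no Hecke equivariant map, and it does not separate the cohomological degrees. It does not settle the growth conjecture of \cite{BV} for trivial coefficients, although Theorem \ref{ThmMu} shows that the contribution of the small eigenvalues is the same, up to the factor $d(G)$, for all the inner forms considered. We do not treat isotropic groups, for which one would have to control cusp terms such as those of \cite{Pf}.

The proof begins, as in \cite{CV}, by passing to analytic torsion. For general $G$ we do not appeal to a Jacquet--Langlands correspondence for automorphic representations. We compare the geometric sides of the two trace formulas, following the method by which Kottwitz \cite{Ko3} compared Tamagawa numbers. The alternating product over $s$ corresponds to his Euler--Poincar\'e function, which removes all endoscopic terms. The new local input is that the test function of analytic torsion, divided by $d(G)$, has stable orbital integrals which do not depend on the real form. The computation of its tempered characters goes back to Moscovici and Stanton \cite{MS}; see also \cite{BV} and \cite{MP}.

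The sections are arranged as follows. Section \ref{secPr} fixes the notation. In section \ref{secTest} we introduce the test function, and in section \ref{secInf} we compute its stable orbital integrals. Section \ref{secStab} treats the places in $S$ and the stabilization. Theorem \ref{Theorem} is proved in section \ref{secProof} and the corollaries are proved in section \ref{secApp}.

\section{Preliminaries}\label{secPr}

\subsection{}
Let $H:=(\Res_{F/\Q}G)_\R$, so that $H(\R)=G_\infty$ is connected. Let $\hL=\kL\oplus\pL$ be the Cartan decomposition and $\theta$ the Cartan involution. Let $T$ be a $\theta$-stable fundamental maximal torus of $H$. By assumption its maximal split subtorus $A$ has dimension one. Let $M$ be the centralizer of $A$ and let $P=MU$ be a parabolic subgroup with Levi factor $M$. We write $\aL$, $\mL$, $\nL$ for the Lie algebras of $A$, $M$, $U$. With $A^0:=\exp\aL$ one has
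\[
M(\R)=M^1\times A^0,\qquad T(\R)=T^1\times A^0,
\]
where $M^1$ is the common kernel of the absolute values of the real characters of $M$, and $T^1$ is compact. Put $K_M:=K_\infty\cap M(\R)$, and let $\pL_M$ be the intersection of $\pL$ with the Lie algebra $\mL^1$ of $M^1$. Every maximal torus of $H$ is $H(\R)$-conjugate to a subtorus of $M$, because it arises from $T$ by Cayley transforms in imaginary roots. We define
\begin{equation}\label{defd}
d(G):=|W(M_\C,T_\C)|\,/\,|W(M(\R),T(\R))|.
\end{equation}

Let us check \eqref{values}. For $\SL_2(\C)$ the Levi subgroup is a torus, and for $\SL_3(\R)$ it is $\operatorname{GL}_2(\R)$. For $\Spin(2a+1,2b+1)$ the complex Weyl group has order $2^{a+b-1}(a+b)!$. The real points of the Levi subgroup map onto the full group $\SO(2a,2b)$, whose real Weyl group has order $2^{a+b-1}a!\,b!$.

\subsection{}\label{subsInner}
Objects attached to $G'$ carry a prime. Fundamental tori transfer to every inner form \cite[section 10]{Ko2}. After composing the inner twist $H_\C\to H'_\C$ with an inner automorphism, we may therefore assume that it restricts to an $\R$-isomorphism $T\to T'$. It then identifies the Killing forms, the root systems of $H$ and $H'$, those of $M$ and $M'$, and, for the right choice of $P'$, the roots in $\nL$ and $\nL'$. In particular $G'$ has fundamental rank one. The two Cartan involutions differ by an inner automorphism of the complex group, so $V$ is strongly acyclic if and only if $V'$ is.

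\subsection{}\label{subsT}
We equip $X$ and $\aL$ with the metrics defined by the Killing form. On $V_\R$ we choose an admissible inner product, that is, one for which $\kL$ acts by skew-symmetric and $\pL$ by symmetric operators. Let $\Delta_j$ be the resulting Hodge Laplacian on $V$-valued $j$-forms on $Y=Y_s$. Let $\zeta_j$ be the zeta function of its non-zero eigenvalues, and put
\[
\log T(Y;V):=\frac12\sum_j(-1)^j\,j\,\zeta_j'(0).
\]
The flat bundle is unimodular, $\dim Y$ is odd and $\chi(Y)=0$. Hence the theorem of M\"uller \cite{Mu2} and of Bismut and Zhang \cite{BZ}, combined with the evaluation of the Reidemeister torsion of a complex of free abelian groups \cite[section 2]{BV}, gives
\begin{equation}\label{CM}
T(Y;V)=\tau(Y;V)^{-1}.
\end{equation}
The left hand side is defined for every complex representation of $H$ and is multiplicative in direct sums.

\subsection{}
Consider a connected reductive group with simply connected derived group over a local field of characteristic zero. The centralizer $I_\gamma$ of a semisimple element $\gamma$ is connected. The centralizers of stably conjugate elements are inner forms of each other, and we always give them compatible Haar measures. Let $O_\gamma$ denote the orbital integral and $e(\cdot)$ the sign of \cite{Ko1}. The stable orbital integral is
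\[
SO_\gamma(f):=\sum_{\gamma'}e(I_{\gamma'})\,O_{\gamma'}(f),
\]
where $\gamma'$ runs over the conjugacy classes in the stable class of $\gamma$. We index stable classes by semisimple elements $\gamma_0$ of the quasi-split inner form. We put $SO_{\gamma_0}:=0$ if the class does not occur in the given group. Test functions are understood to be multiplied by Haar measure, so the choice of Haar measure on the group itself plays no role.

\section{The test function of analytic torsion}\label{secTest}
In this section and the next, $V$ is an irreducible complex representation of $H$. Let $c(\cdot)$ denote Casimir eigenvalues and put $E_j:=\Lambda^j\pL^*\otimes V$. For an admissible representation $\pi$ of $G_\infty$ let
\[
t(\pi):=\sum_j(-1)^j\,j\,\dim(\pi\otimes E_j)^{K_\infty}.
\]
Let $\mathcal P$ be the space of even functions on $\R$ whose Fourier transform lies in $C_c^\infty(\R)$.

\begin{lem}\label{LemTest}
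For $h\in\mathcal P$ there is a function $f_h\in C_c^\infty(G_\infty)$ with the following properties.
\begin{enumerate}
\item The trace of $f_h$ on $L^2(\Gamma_s\backslash G_\infty)$ equals $\sum_j(-1)^jj\Tr h(\sqrt{\Delta_j})$.
\item If $\pi$ is tempered and of finite length, with Casimir eigenvalue $c(\pi)$, then
\[
\Tr\pi(f_h)=t(\pi)\,h\bigl(\sqrt{c(V)-c(\pi)}\bigr).
\]
\item One has $f_h(1)=\int h\,dm$, where $m$ is a signed measure of polynomial growth on $[0,\infty)$ which is independent of $h$ and has no atoms.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\widetilde\Delta_j$ be the Laplacian on $X$. By Kuga's formula it acts on $(L^2(G_\infty)\otimes E_j)^{K_\infty}$ as $c(V)$ minus the Casimir operator. By finite propagation speed, $h(\widetilde\Delta_j^{1/2})$ is convolution with a smooth compactly supported function $k_j\colon G_\infty\to\operatorname{End}(E_j)$, and the kernel of $h(\sqrt{\Delta_j})$ on $Y_s$ is obtained from $k_j$ by summation over $\Gamma_s$. Put $f_h:=\sum_j(-1)^jj\Tr k_j$. Then (1) is immediate. Moreover $k_j$ acts on $(\pi\otimes E_j)^{K_\infty}$ by the scalar $h(\sqrt{c(V)-c(\pi)})$, which gives (2) exactly as for the heat kernel in \cite[section 4]{MP}.

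For (3) we apply the Plancherel theorem. Since $G_\infty$ has no discrete series, the Plancherel measure is carried by families of induced representations whose parameter $\nu$ lies in a real vector space of positive dimension. On each family it has a density of polynomial growth, and $c(\pi)$ is a constant minus $|\nu|^2$. Only finitely many families contain a $K_\infty$-type of some $E_j^*$. Now (3) follows from (2).
\end{proof}

\section{Stable orbital integrals at the infinite places}\label{secInf}
Let $\Lambda$ be the highest weight of $V$ for a positive system compatible with $P$, and let $\rho$ be the half sum of the positive roots. Kostant's theorem gives an identity of virtual $M$-modules
\begin{equation}\label{Kostant}
\sum_b(-1)^b\Lambda^b\nL^*\otimes V=\sum_{w\in W^1}(-1)^{\ell(w)}V_w .
\end{equation}
Here $W^1$ is the set of minimal length representatives of $W(M_\C,T_\C)\backslash W(H_\C,T_\C)$, and $V_w$ is irreducible with highest weight $w(\Lambda+\rho)-\rho$. Let $\lambda_w$ be the norm of $w(\Lambda+\rho)|_\aL$.

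For an irreducible tempered representation $\sigma$ of $M^1$ and $\nu\in\aL^*$, let $\pi_{\sigma,\nu}$ be unitarily induced from the representation $\sigma\otimes e^{i\nu}$ of $P(\R)$. Put
\[
\ep(\sigma\otimes V_w):=\sum_a(-1)^a\dim(\sigma\otimes\Lambda^a\pL_M^*\otimes V_w)^{K_M}.
\]
This is the Euler characteristic of $H^*(\mL^1,K_M;\sigma\otimes V_w)$.

\begin{lem}\label{LemChar}
One has
\[
\Tr\pi_{\sigma,\nu}(f_h)=-\sum_{w\in W^1}(-1)^{\ell(w)}\ep(\sigma\otimes V_w)\,h\bigl(\sqrt{|\nu|^2+\lambda_w^2}\bigr).
\]
\end{lem}
\begin{proof}
As a $K_M$-module, $\pL$ is isomorphic to $\aL\oplus\pL_M\oplus\nL$, and $\aL$ is trivial of dimension one. Hence
\[
\sum_j(-1)^jj\,\Lambda^j\pL^*=-\sum_{a,b}(-1)^{a+b}\Lambda^a\pL_M^*\otimes\Lambda^b\nL^*.
\]
Frobenius reciprocity and \eqref{Kostant} give
\[
t(\pi_{\sigma,\nu})=-\sum_w(-1)^{\ell(w)}\ep(\sigma\otimes V_w).
\]
Suppose that the term of $w$ is non-zero. By Wigner's lemma the infinitesimal character of $\sigma$ is represented by the restriction of $-w(\Lambda+\rho)$ to the Lie algebra of $T^1$. The square of the norm of this restriction is $|\Lambda+\rho|^2-\lambda_w^2$. Therefore $c(V)-c(\pi_{\sigma,\nu})=|\nu|^2+\lambda_w^2$, and we conclude by Lemma \ref{LemTest}(2).
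\end{proof}

We shall use the following three standard results.

\smallskip
\noindent(A) \emph{Euler--Poincar\'e functions} (\cite{CD}, \cite[section 3 and Theorem 5.1]{Ar}, \cite[Lemma 3.1]{Ko4}). There is a function $\varphi_w\in C_c^\infty(M^1)$ with $\Tr\sigma(\varphi_w)=\ep(\sigma\otimes V_w)$ for all irreducible tempered $\sigma$. Its orbital integrals vanish at the semisimple elements which are not conjugate into $T^1$. Let $t\in T^1$ have centralizer $I$ in $M$, and let $\bar I$ be the inner form of $I$ which is compact modulo $A^0$. Then
\begin{equation}\label{EPreal}
SO_t(\varphi_w)=d(G)\,\frac{e(\bar I)}{\vol(\bar I(\R)/A^0)}\,\Tr V_w(t).
\end{equation}
The function used in \cite{Ko4} is $\varphi_w$ divided by the size $d(G)$ of the packet.

\smallskip
\noindent(B) \emph{Inversion} \cite{Bo}. The regular semisimple orbital integrals of a test function on a real reductive group are determined by its traces in the tempered representations.

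\smallskip
\noindent(C) \emph{The limit formula} \cite[section 37]{HC}. For semisimple $\gamma$, the value $O_\gamma(f)$ is a non-zero multiple of a limit of derivatives of the normalized regular orbital integrals of $f$ along a fundamental Cartan subgroup of $I_\gamma(\R)$.

\smallskip
Let $g_w\in C_c^\infty(A^0)$ be the function with Fourier transform $\nu\mapsto h(\sqrt{|\nu|^2+\lambda_w^2})$. It exists by the Paley--Wiener theorem.

\begin{prop}\label{PropSO}
Let $\gamma\in H(\R)$ be semisimple.
\begin{enumerate}
\item If $\gamma$ is not conjugate into $T(\R)$, then $O_\gamma(f_h)=0$.
\item If $\gamma=ta$ with $t\in T^1$ and $1\neq a\in A^0$, then $I:=I_\gamma$ lies in $M$, and $SO_\gamma(f_h)=d(G)\Phi_h(\gamma)$, where
\[
\Phi_h(\gamma):=-\frac{e(\bar I)\,\sum_{w\in W^1}(-1)^{\ell(w)}\Tr V_w(t)\,g_w(a)}{\vol(\bar I(\R)/A^0)\;\bigl|\det(1-\Ad(\gamma))|_{\hL/\mL}\bigr|^{1/2}}.
\]
\end{enumerate}
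\end{prop}
\begin{proof}
Let $f_h^{P}\in C_c^\infty(M(\R))$ be the normalized constant term of $f_h$ along $P$. It satisfies $\Tr(\sigma\otimes e^{i\nu})(f_h^P)=\Tr\pi_{\sigma,\nu}(f_h)$. For semisimple $\gamma\in M(\R)$ with $I_\gamma\subset M$ one has the descent formula
\begin{equation}\label{descent}
O^H_\gamma(f_h)=\bigl|\det(1-\Ad(\gamma))|_{\hL/\mL}\bigr|^{-1/2}\,O^M_\gamma(f_h^P).
\end{equation}
By Lemma \ref{LemChar} and (A), the function $f_h^P$ has the same tempered traces as
\[
\varphi:=-\sum_w(-1)^{\ell(w)}\varphi_w\otimes g_w .
\]
By (B) and (C), the two functions have the same orbital integrals at all semisimple elements of $M(\R)$.

A regular element of a non-fundamental torus of $H$ is conjugate to an element of $M(\R)$ which is not elliptic in $M$. By \eqref{descent} and (A), the orbital integral of $f_h$ vanishes at such an element. If $\gamma$ is not conjugate into $T(\R)$, then no maximal torus of $I_\gamma$ is fundamental in $H$. So (1) follows from (C).

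In case (2), the group $I$ centralizes the hyperbolic part $a$ of $\gamma$. Since $\dim\aL=1$, the centralizer of $a$ is $M$. Thus $I$ is the centralizer of $t$ in $M$. The map $H^1(\R,M)\to H^1(\R,H)$ is injective because $M$ is a Levi subgroup. Hence the conjugacy classes in the stable class of $\gamma$ in $H(\R)$ correspond bijectively to those in its stable class in $M(\R)$. The determinant in \eqref{descent} is constant on the latter. We sum \eqref{descent} over these classes with the signs $e(\cdot)$, replace $f_h^P$ by $\varphi$ and apply \eqref{EPreal}.
\end{proof}

We call a semisimple element of a group over a local field \emph{bounded} if all its eigenvalues in a faithful representation have absolute value one. This property depends only on the stable class. Let $f'_h$ be the function of Lemma \ref{LemTest} for $H'$ and the representation corresponding to $V$.

\begin{kor}\label{KorInf}
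For every semisimple stable class $\gamma_0$ over $\R$ which is not bounded, one has
\[
d(G)^{-1}SO_{\gamma_0}(f_h)=d(G')^{-1}SO_{\gamma_0}(f_h').
\]
\end{kor}
\begin{proof}
By section \ref{subsInner}, the class meets $T(\R)$ if and only if it meets $T'(\R)$. If it meets neither, both sides vanish by Proposition \ref{PropSO}(1). Otherwise it contains an element $ta$ with $a\neq1$, and its image in $T'(\R)$. The weights of the $V_w$, the numbers $\lambda_w$ and the determinant in $\Phi_h$ are the same for $H$ and $H'$. The two centralizers are inner forms of each other, so they have the same form $\bar I$, with the same measure. Thus the two values of $\Phi_h$ agree.
\end{proof}

\section{The places in $S$ and the stabilization}\label{secStab}
For a compact open subgroup $K$ let $e_K$ be its Haar probability measure. For $v\in S$ put
\[
f_v:=\sum_s(-1)^{\dim s}e_{K_s},
\]
where $s$ runs over the faces of a chamber in the building of $G(F_v)$. Since $G$ is simply connected, the closed chamber is a strict fundamental domain, and $f_v$ is the Euler--Poincar\'e function of \cite[section 2]{Ko3}. The tensor product $f_S$ of the $f_v$ is given by the same formula for the building of $G(F_S)$. The results of this section are essentially contained in \cite{Ko3}. We derive them in the form in which we need them.

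\begin{lem}\label{LemEP}
Let $v\in S$ and let $\gamma_0$ be a semisimple stable class over $F_v$.
\begin{enumerate}
\item If $\gamma_0$ is not elliptic, then $O_\gamma(f_v)=0$ for all $\gamma$ in this class.
\item If $\gamma_0$ is elliptic, then it occurs in $G(F_v)$, and $e(I_\gamma)O_\gamma(f_v)$ has the same value for all $\gamma$ in this class.
\item In both cases $SO_{\gamma_0}(f_v)=SO_{\gamma_0}(f'_v)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Theorem 2]{Ko3}, the integral $O_\gamma(f_v)$ vanishes for non-elliptic $\gamma$. For elliptic $\gamma$ it equals $1$ if $I_\gamma(F_v)$ carries the Euler--Poincar\'e measure. Elliptic maximal tori transfer to all inner forms \cite[section 10]{Ko2}, so elliptic classes occur in $G(F_v)$ and in $G'(F_v)$.

Let $I^*$ be the quasi-split inner form of $I_\gamma$ and let $r(\cdot)$ denote the $F_v$-rank. By \cite[Theorem 1]{Ko3}, the Euler--Poincar\'e measure is $(-1)^{r(I_\gamma)}c$ times our compatible Haar measure, where $c>0$ depends only on $I^*$ and its measure. Since $e(I_\gamma)=(-1)^{r(I_\gamma)-r(I^*)}$, we obtain
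\[
e(I_\gamma)O_\gamma(f_v)=(-1)^{r(I^*)}c .
\]
This value depends neither on $\gamma$ nor on the inner form. Finally $H^1(F_v,G)$ is trivial, so the conjugacy classes in the stable class are parametrized by $H^1(F_v,I_\gamma)$. By \cite[Theorem 1.2]{Ko2}, the order of this set depends only on $I^*$.
\end{proof}

Let $G^*$ be the quasi-split inner form of $G$, and put
\[
f:=f_h\otimes f_S\otimes e_{K^S}.
\]
Let $R$ be the regular representation on $L^2(G(F)\backslash G(\A))$. All global groups carry Tamagawa measures.

\begin{prop}\label{PropStab}
One has
\[
\Tr R(f)=f(1)+\sum_{\gamma_0}SO_{\gamma_0}(f_h)\,SO_{\gamma_0}(f_S)\,SO_{\gamma_0}(e_{K^S}),
\]
where $\gamma_0$ runs over the non-central elliptic semisimple stable classes in $G^*(F)$.
\end{prop}
\begin{proof}
Since $G$ is anisotropic, the trace formula consists of elliptic semisimple terms only. The Tamagawa number of $G$ is one, and inner forms have equal Tamagawa numbers \cite{Ko3}, \cite{Cher}. By our assumption at the place $u$, the function $f$ vanishes at all central elements of $G(F)$ other than $1$.

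For $\gamma_0$ as in the statement, with centralizer $I_0$, let $\mathfrak K$ be the group of Galois invariants in the centre $Z(\hat I_0)$ of the dual group. It is finite because $\gamma_0$ is elliptic. By \cite[sections 6 and 9]{Ko2}, the non-central terms of the trace formula add up to
\begin{equation}\label{prestab}
\sum_{\gamma_0}\sum_{\kappa\in\mathfrak K}\sum_{\gamma}\langle\obs(\gamma),\kappa\rangle\,e(\gamma)\,O_\gamma(f).
\end{equation}
Here $\gamma$ runs over the conjugacy classes in $G(\A)$ which are stably conjugate to $\gamma_0$, and $e(\gamma)$ is the product of the local signs. The obstruction $\obs(\gamma)$ is a character of $\mathfrak K$. If $\gamma$ is changed at one place $v$ by a class in $H^1(F_v,I_{\gamma_v})$, then $\obs(\gamma)$ changes by the image of this class under the natural map to the dual of $\mathfrak K$.

Fix $v\in S$. By Lemma \ref{LemEP}(1) we may assume that $\gamma_0$ is elliptic over $F_v$. Then the group of local Galois invariants in $Z(\hat I_0)$ is finite and contains $\mathfrak K$. By \cite[Theorem 1.2]{Ko2} its dual group is $H^1(F_v,I_{\gamma_v})$. Hence each $\kappa\neq1$ defines a non-trivial character of $H^1(F_v,I_{\gamma_v})$. Now fix the components of $\gamma$ outside $v$ and sum over $\gamma_v$. This is a sum over all of $H^1(F_v,I_{\gamma_v})$, and $e(I_{\gamma_v})O_{\gamma_v}(f_v)$ is constant by Lemma \ref{LemEP}(2). So the terms of \eqref{prestab} with $\kappa\neq1$ vanish. The term with $\kappa=1$ is the product of the stable orbital integrals.
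\end{proof}

\section{Proof of the main theorem}\label{secProof}
For a complex representation $V$ of $H$ define a signed measure on $[0,\infty)$ by
\[
\mu(G;V):=\sum_s(-1)^{\dim s}\sum_j(-1)^j\,j\sum_{\lambda}\delta_{\sqrt\lambda}.
\]
Here $\lambda$ runs, with multiplicities, over the eigenvalues of $\Delta_j$ on $Y_s$. By Weyl's law this measure has polynomial growth.

\begin{thrm}\label{ThmMu}
If $V$ and $V'$ are complex representations of $H$ and $H'$ which correspond under the inner twist, then
\[
d(G)^{-1}\mu(G;V)=d(G')^{-1}\mu(G';V').
\]
\end{thrm}
\begin{proof}
We may assume that $V$ is irreducible. Let $h\in\mathcal P$. By strong approximation one has $G(F)\backslash G(\A)/K_sK^S=\Gamma_s\backslash G_\infty$. Thus Lemma \ref{LemTest}(1) gives
\[
\Tr R(f)=\int h\,d\mu(G;V),
\]
and the same holds for $G'$. We apply Proposition \ref{PropStab} to both groups. The two sums run over the same set of classes $\gamma_0$. The factors at $S$ agree by Lemma \ref{LemEP}(3). The factors at the other finite places agree because the groups and the test functions are identified there.

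Suppose that the product of the factors at the finite places is non-zero. Then $\gamma_0$ is bounded at every finite place, since the test functions are supported on unions of compact subgroups. If $\gamma_0$ were also bounded at infinity, its eigenvalues would be roots of unity, so it would have finite order. Its stable class at $u$ meets the projection of $K^S$, which is torsion-free. This would force $\gamma_0=1$, which is excluded. Hence Corollary \ref{KorInf} applies to $\gamma_0$.

After division by $d(G)$ and $d(G')$, the two sums therefore agree term by term. We obtain
\[
d(G)^{-1}\int h\,d\mu(G;V)-d(G')^{-1}\int h\,d\mu(G';V')=Cf_h(1)-C'f'_h(1),
\]
with constants $C$, $C'$ independent of $h$. By Lemma \ref{LemTest}(3), the right hand side is the integral of $h$ against a signed measure of polynomial growth without atoms. The space $\mathcal P$ is dense in the space of even Schwartz functions. So this measure is equal to $d(G)^{-1}\mu(G;V)-d(G')^{-1}\mu(G';V')$. The latter is purely atomic, and hence both are zero.
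\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem}]
For $\operatorname{Re}(z)$ large put
\[
\zeta(G;z):=\int_{(0,\infty)}x^{-2z}\,d\mu(G;V_\C)(x).
\]
This function has a meromorphic continuation which is regular at $0$. By the definition of the analytic torsion and by \eqref{CM},
\[
\frac12\,\frac{d}{dz}\Big|_{z=0}\zeta(G;z)=\sum_s(-1)^{\dim s}\log T(Y_s;V)=-\log\tau_S(G;V).
\]
Theorem \ref{ThmMu} gives $d(G')\zeta(G;z)=d(G)\zeta(G';z)$, and the theorem follows.
\end{proof}

\section{Applications}\label{secApp}
If $V$ is strongly acyclic, then $H^*(Y_s;V)=0$ by \cite[Proposition II.6.12]{BW}; see also \cite[Lemma 4.1]{BV}. In this case $\tau(Y_s;V)=\prod_j|H^j(Y_s;L_s)|^{(-1)^j}$ for each $\Gamma_s$-stable lattice $L_s$.

\begin{proof}[Proof of Corollary \ref{KorS}]
By strong approximation, $\Gamma$ is dense in $G(F_S)$. So it acts on the building, which is contractible, with the closed chamber as a strict fundamental domain and with stabilizers $\Gamma_s$. This gives a spectral sequence
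\[
E_1^{a,b}=\bigoplus_{\dim s=a}H^b(\Gamma_s;L)\ \Longrightarrow\ H^{a+b}(\Gamma;L).
\]
Since $\Gamma_s$ is arithmetic, there is a $\Gamma_s$-stable lattice $L_s$ with $L_s[1/N]=L$. Then $H^b(\Gamma_s;L)$ is the prime-to-$N$ part of the finite group $H^b(Y_s;L_s)$. Therefore the groups $H^j(\Gamma;L)$ are finite, and the alternating product of their orders is the prime-to-$N$ part of the rational number $\tau_S(G;V)$. The same holds for $G'$, and we apply Theorem \ref{Theorem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Kor59}]
Take $G=\SL_1(D)$, $G'=\SL_1(D')$ and $S=\{p,q\}$. Both groups are compact at $p$ and $q$, so each building is a point. For $\ell\notin S$ we identify $\mathcal O\otimes\Z_\ell$ and $\mathcal O'\otimes\Z_\ell$ with $M_4(\Z_\ell)$, and we let $K^S$ be the principal congruence subgroup of level $n$. Since $n\geq3$, one of its projections is torsion-free.

One has $G_\infty\cong\Spin(5,1)$ and $G'_\infty=\SL_4(\R)\cong\Spin(3,3)$. So $d(G)=1$ and $d(G')=2$ by \eqref{values}. Over $\C$, each of the representations $D$ and $D'$ is the sum of four copies of the standard representation of $\SL_4$. The Cartan involution takes the standard representation to its dual, so both are strongly acyclic. Now Theorem \ref{Theorem} applies.
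\end{proof}

\begin{proof}[Proof of Corollary \ref{KorKl}]
Both norm one groups are compact at the places of $S$, and their invariants $d$ are $1$ and $2^k$. So the identity is a case of Theorem \ref{Theorem}.

The representation $V=B$ need not be strongly acyclic. However, $H^*(Y;B)$ is a vector space over $F$. Its base change along a non-real embedding of $F$ is the cohomology with coefficients in two copies of the standard representation of $\SL_2(\C)$ or of its conjugate, and this cohomology vanishes. Hence $H^*(Y;B)=0$. The same argument applies to $B'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KorRed}]
Exactly one infinite place $v_0$ contributes to the fundamental rank. The group $G(F_{v_0})$ is $\SL_2(\C)$, $\SL_3(\R)$ or $\Spin(2a+1,2b+1)$. The other infinite places are real, and at each of them $G$ has a compact inner form.

We prescribe local inner forms as follows. At the infinite places other than $v_0$ we take the compact form. At $v_0$ we take $\Spin(2a+2b+1,1)$ in the third case, and $G$ itself in the first two. At all finite places except one place $v_1\in S$ we take $G$ itself.

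By \cite[Proposition 2.6]{Ko2}, a family of local classes comes from $H^1(F,G_{\rm ad})$ if a certain character of the Galois invariants in the centre of the dual group of $G_{\rm ad}$ vanishes. That centre is finite. By \cite[Theorem 1.2]{Ko2}, the set $H^1(F_{v_1},G_{\rm ad})$ is the dual of its group of local invariants, and so it maps onto the dual of the group of global invariants. We can therefore choose the class at $v_1$ so that the obstruction vanishes.

The resulting inner form $G'$ is compact at some real place and hence anisotropic. It has $d(G')=1$. Since $V$ is a representation of $\Res_{F/\Q}G_{\rm ad}$, twisting it by the cocycle which defines $G'$ gives a $\Q$-rational representation $V'$. Theorem \ref{Theorem} now yields the identity. If $V$ is strongly acyclic, so is $V'$, and then $\tau_S(G';V')$ is rational.
\end{proof}

\begin{bmrk}
Suppose that $V$ and $V'$ are defined over a number field $E$ with a real embedding $\iota$, that they correspond under the inner twist, and that their cohomology vanishes on all the $Y_s$ and $Y'_s$. Then the identity can be refined to one of ideals. Indeed, the Reidemeister torsion of $Y_s$ is an element $r_s\in E^\times/\{\pm1\}$. With the appropriate sign convention, $r_s$ generates the alternating product of the Fitting ideals of the cohomology groups of an $\mathcal O_E$-lattice, and $|\iota(r_s)|=T(Y_s;V\otimes_\iota\R)^{-1}$. Theorem \ref{ThmMu}, applied to $V\otimes_\iota\C$, therefore gives an identity between the alternating products of the $r_s$ and of the $r'_s$ which holds in $E^\times$ up to sign. For $V=B$ and $k>0$ in Corollary \ref{KorKl} one can take $E=F$. So that formula holds separately at each prime ideal of $F$.
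\end{bmrk}

\end{document}
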